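# Bootstrap percolation on the Hamming torus in all dimensions and at all thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bootstrap percolation on the Hamming torus $[n]^d$ with initial density $p\le 1/2$, and let $n$, $d$ and $p$ vary freely. We give an explicit formula for the largest threshold at which every vertex eventually opens, with error bounds whose constants are absolute. The formula is asymptotically exact for all thresholds much larger than $\log\log d$. This scale cannot be lowered, and below it we find the critical threshold up to constant factors. As one consequence, the majority rule in a fixed dimension has critical probability $\frac12-\frac{1+\sqrt{d-1}+o(1)}{2d}\sqrt{(\log n)/n}$. The main tool is a polynomial-method bound on the number of vertices that a small set can open.

## 1. Introduction

Bootstrap percolation is a model of nucleation and growth that goes back to Chalupa, Leath and Reich [8]. Take a graph with vertex set $V$, an integer *threshold* $\theta\ge0$, and a set $\omega_0\subseteq V$ of *open* vertices. Writing $\mathcal N(v)$ for the set of neighbors of $v$, put
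$$\omega_{j+1}=\omega_j\cup\{v:|\mathcal N(v)\cap\omega_j|\ge\theta\},\qquad \omega_\infty=\bigcup_j\omega_j .$$
The set $\omega_0$ *spans* if $\omega_\infty=V$. We place each vertex in $\omega_0$ independently with probability $p$, and denote by $p_{\rm c}$ the density at which spanning has probability $1/2$. On lattice cubes of fixed dimension, the asymptotics of $p_{\rm c}$ were found in a line of work running from Aizenman and Lebowitz [1] through Holroyd [14] to Balogh, Bollobás, Duminil-Copin and Morris [4].

The *Hamming torus* has vertex set $V=[n]^d$, and two vertices are adjacent when they differ in exactly one coordinate. For $n=2$ it is the hypercube. The published results on this family each concern one slice of the parameters $(n,d,\theta)$.

Gravner, Hoffman, Pfeiffer and Sivakoff [12] fix $d$ and $\theta$ and let $n\to\infty$. For $d\ge3$ and $\theta$ large in terms of $d$, they show that $p_{\rm c}=n^{-1-2/\theta-\Theta(\theta^{-3/2})}$. They raise the question of nonasymptotic bounds, and note that their arguments need $n$ of order at least $e^{\theta^{3/2}}$. Threshold 2 is treated in [3, 6, 15, 18]. For the majority rule, Balogh, Bollobás and Morris [5] found two terms of $p_{\rm c}$ on the hypercube. Collares, Erde, Geisler and Kang [9] extended this to a class of graphs that includes Hamming tori with bounded $n$. Recently, Zhu [19] treated the hypercube with $\theta=d^{a+o(1)}$, $0<a<1$.

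In this paper we treat all three parameters at once. Three mechanisms compete.

- *Points* with unusually many open neighbors open at the first step, and may be numerous enough to open everything else.
- *Lines* with unusually many open points fill up, and may do the same. This mechanism dominates in bounded dimension.
- In high dimension, *subtori* can grow one coordinate at a time. This mechanism dominates at thresholds well below $\log\log d$.

We prove that nothing else matters, up to the stated errors. The difficulty is that the volume $n^d$ can be exponential in the degree, so extremely unlikely local configurations do occur. We show that all of them together are worth only $O(\log\log d)$ units of threshold.

The proof sorts the exceptional configurations into scales, each of which gives a vertex a bounded number of open neighbors. Koval and Peres [16] use this bookkeeping on lattices, with rectangles as covering sets. Subtori, the analogue of rectangles, are too large for our purpose. We use bootstrap closures instead, and show that the logarithm of the volume of a closure grows sublinearly in the number of seeds. This lets the scales grow doubly exponentially.

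The volume bound combines two known ideas. One is the polynomial method of Hambardzumyan, Hatami and Qian [13], developed for the extremal problem solved by Morrison and Noel [17] and applied to Hamming graphs in [7]. The other is the standard-monomial proof of the Sauer–Shelah lemma [2].

## 2. Statement of results

Let $n,d\ge2$ and $0<p\le1/2$. Put
$$m=n-1,\qquad M=dm,\qquad \ell=\log M,\qquad \mu=Mp,\qquad w=\sqrt{1+\mu}.$$
Thus $M$ is the degree and $\mu$ is the mean number of initially open neighbors. We assume throughout that $M$ is large. The letters $c$ and $C$ denote positive absolute constants, and *with high probability* means with probability at least $1-CM^{-1/4}$.

The *critical threshold* $T$ is the largest $\theta$ at which $\omega_0$ spans. To describe it, let
$$H(q)=q\log\frac qp+(1-q)\log\frac{1-q}{1-p},\qquad \Lambda(N,u)=\max\{x\in[Np,N]:NH(x/N)\le u\}.$$
A $\mathrm{Bin}(N,p)$ variable reaches $\Lambda(N,u)$ with probability roughly $e^{-u}$. Define
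$$u_0=\log\frac Mw,\qquad u_1=\log\frac{dM}w,\qquad u_2=\max\Big\{0,\log\frac mw\Big\},$$
$$\theta_{\rm pt}=\Lambda(M,u_0),\qquad \theta_{\rm ln}=\Lambda(m,u_1)+\Lambda(M-m,u_2),\qquad \theta_*=\max\{\theta_{\rm pt},\theta_{\rm ln}\}.$$

These formulas express that growth takes off once a typical vertex gains about $w$ open neighbors. At threshold $\theta_{\rm pt}$, about $w$ of its $M$ neighbors open at the first step. At threshold $\theta_{\rm ln}$, a line with $\Lambda(m,u_1)$ open points gains about $w$ more and fills, and about $w$ such lines pass next to a typical vertex.

The errors are measured by
$$D=1+\Lambda(M,\ell)-\mu,\qquad \varepsilon=\frac{\log\ell}{\ell},\qquad \kappa=\log\Big(2+\frac{\log d}{\log(2+\alpha)}\Big),\quad\text{where } p=n^{-\alpha}.$$
Always $\kappa\le C\log\log 3d$. The quantity $D$ is the scale of $\theta_*-\mu$: by Lemma A.1(b),
$$(D-1)/2\le\theta_*-\mu\le3D.\tag{2.1}$$

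**Theorem 2.1.** *For all $n$, $d$ and $p$ as above, with high probability*
$$\theta_*-C(1+\varepsilon D)\le T\le\theta_*+C\big(\sqrt D+\varepsilon D+\kappa\big).$$
*If $\theta$ exceeds the upper bound, then with high probability $|\omega_\infty\setminus\omega_0|\le2M^{-1/4}n^d$.*

The term $\kappa$ is necessary.

**Theorem 2.2.** *If $d\ge(C(2+\alpha))^{2^\theta}$, then $\omega_0$ spans with probability at least $1-n^{-d/4}$. Consequently, $T\ge\kappa/\log2-C$ with high probability.*

Together these theorems locate $T$ on every Hamming torus.

**Theorem 2.3.** *With high probability,*
$$c(D+\kappa)-C\le T-\mu\le C(D+\kappa).$$
*As $M\to\infty$, the ratio $(T-\mu)/(\theta_*-\mu)$ tends in probability to $1$ if $D/\kappa\to\infty$, and to $\infty$ if $D/\kappa\to0$.*

*Proof.* Theorem 2.1 and (2.1) give the upper bound, and also $T-\mu\ge D/3-C$. If $\mu\le\kappa/2$, then Theorem 2.2 gives $T-\mu\ge\kappa/2-C$. Otherwise $D\ge\frac12\sqrt{\mu\ell}\ge c\kappa$, by Lemma A.1(d) and $\kappa\le\ell$. This proves the lower bound. The limits follow from these bounds, Theorem 2.1 and (2.1). ∎

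Inverting the formula gives critical probabilities.

**Theorem 2.4.** *In* (i) *and* (ii)*, the parameters $n,d,\theta$ vary arbitrarily subject to $M\to\infty$.*

(i) *If $\theta/\ell\to\infty$ and $\theta\le\lceil M/2\rceil$, then*
$$Mp_{\rm c}=\theta-\Big(\frac{1+\sqrt{d-1}}{\sqrt d}+o(1)\Big)\sqrt{\theta\Big(1-\frac\theta M\Big)\log\frac{M^2}\theta}.$$

(ii) *If $\theta/\log\log3d\to\infty$ and $\theta/\ell\to0$, then $\log(\theta/(Mp_{\rm c}))\sim\lambda$, where $\lambda>0$ solves*
$$\frac\ell\lambda+\frac{\ell}{\lambda+\log d}=\theta.$$

(iii) *Fix $d$ and $\theta\ge C\log\log3d$. For all large $n$,*
$$\Big|\frac{\log(1/p_{\rm c})}{\log n}-1-\frac2\theta\Big|\le C\Big(\frac1{\theta^{3/2}}+\frac{\log\log3d}{\theta^2}\Big).$$
*If instead $d\ge C^{2^\theta}$, then $p_{\rm c}\le n^{-2}$.*

For bounded $n$, part (i) agrees with [5, 9, 19]. For fixed $d$ the constant is strictly larger than 1, because lines take over from points. The proof also shows that the transition in (i) is sharp, unlike the gradual transitions found in [12]. Part (iii) shows that the error bound $O(\theta^{-3/2})$ of [12] holds with an absolute constant for all $d\le\exp\exp\sqrt\theta$.

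**Remark 2.5.** The term $\sqrt D$ in Theorem 2.1 cannot be removed, since it is the $\theta^{-3/2}$ correction of [12]. When $D=O(\kappa)$ we obtain $T$ only up to constants. In particular, we do not settle the conjecture of [12] on the limiting spanning probability for fixed $d$ and $\theta$.

Sections 3 and 4 show that sparse random sets are harmless. Sections 5 and 6 prove the two halves of Theorem 2.1. Theorems 2.2 and 2.4 are proved in Sections 7 and 8, and Section 9 lists some questions. Binomial estimates are collected in the Appendix.

We finish with some notation. Put $\delta(N,u)=\Lambda(N,u)-Np$. Note that
$$\ell/2\le u_0\le\ell,\qquad u_0\le u_1\le2\ell,\qquad u_2\le u_0,\qquad n\le M.$$
Distances are graph distances, and a ball of radius $k$ has at most $eM^k$ vertices. A vertex that is not open is *closed*. Let $X_i(v)$ be the number of initially open neighbors of $v$ in direction $i$, and let $X(v)=\sum_iX_i(v)$.

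We often condition on the initial states of $v$ and its neighbors, and call this *exposing* $v$. Suppose that $v$ and a neighbor $v'$ in direction $i$ are both initially closed. Then $X_i(v')=X_i(v)$, while the counts $X_j(v')$, $j\ne i$, remain independent $\mathrm{Bin}(m,p)$ variables after exposure. These counts involve only vertices at distance 2 from $v$, and each such vertex is adjacent to exactly two neighbors of $v$. Lemma A.2 therefore applies when we count the neighbors of $v$ whose counts satisfy given conditions.

## 3. Closures of small sets

For nonempty $S\subseteq V$, let $\langle S\rangle$ be the final open set of the process with threshold 8, started from all vertices within distance 4 of $S$. Every vertex outside $\langle S\rangle$ has at most 7 neighbors in it.

**Lemma 3.1.** *There is an absolute constant $C_0$ such that $|\langle S\rangle|\le M^{C_0|S|^{1/3}}$.*

*Proof.* Define $\xi_i(v)=in+v_i$ for $i\in[d]$. Let $I\subseteq[d]$ be a largest set for which the squarefree monomials in $(\xi_i)_{i\in I}$ are linearly independent as functions on $\langle S\rangle$. Put $K=|I|$.

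*Step 1: $|\langle S\rangle|\le M^{K+1}$.* List the monomials in $\xi_1,\dots,\xi_d$ in graded lexicographic order. Call a monomial *standard* if, as a function on $\langle S\rangle$, it is not a linear combination of earlier ones. The standard monomials form a basis of the real functions on $\langle S\rangle$.

A multiple of a nonstandard monomial is nonstandard. So all divisors of a standard monomial are standard, and it involves at most $K$ variables. Its exponents are at most $m$, because $\xi_i$ takes only $n$ values. Hence
$$|\langle S\rangle|\le\sum_{k\le K}\binom dk m^k\le eM^K\le M^{K+1}.$$

*Step 2: $K\le C|S|^{1/3}$.* Let $F$ be a homogeneous multilinear polynomial of degree 7 in variables indexed by $I$. For a vertex $v$ and a real variable $\zeta$, put
$$\phi_i(v,\zeta)=\xi_i(v)\big(\zeta-\xi_i(v)\big),\qquad P_v(\zeta)=F\big((\phi_i(v,\zeta))_{i\in I}\big).$$
Then $P_v$ has degree at most 7, and its coefficient of $\zeta^7$ is $F((\xi_i(v))_{i\in I})$.

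If $v$ and $v'$ are adjacent in direction $i$, put $\zeta_{vv'}=\xi_i(v)+\xi_i(v')$. At this value of $\zeta$, the function $\phi_i$ equals $\xi_i(v)\xi_i(v')$ at both vertices, and the other $\phi_j$ also agree. Thus $P_v(\zeta_{vv'})=P_{v'}(\zeta_{vv'})$.

For fixed $v$, the $M$ numbers $\zeta_{vv'}$ are distinct. So if $P_{v'}\equiv0$ for eight neighbors $v'$ of $v$, then $P_v$ has eight roots and vanishes identically.

Now impose the conditions
$$(\partial_RF)\big((\phi_i(x,\zeta))_{i\in I}\big)\equiv0\qquad\text{for all }x\in S\text{ and all }R\subseteq I\text{ with }|R|\le4,\tag{3.1}$$
where $\partial_R$ differentiates once in each variable of $R$. Each pair $(x,R)$ gives at most 8 homogeneous linear equations in the coefficients of $F$. By multilinearity,
$$P_v(\zeta)=\sum_{R\subseteq I}(\partial_RF)\big((\phi_i(x,\zeta))_{i\in I}\big)\prod_{i\in R}\big(\phi_i(v,\zeta)-\phi_i(x,\zeta)\big).$$
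If $v$ is within distance 4 of $x$, the product vanishes whenever $|R|>4$. So (3.1) gives $P_v\equiv0$ for all $v$ within distance 4 of $S$, and hence for all $v\in\langle S\rangle$.

Taking coefficients of $\zeta^7$, we see that $F((\xi_i)_{i\in I})$ vanishes on $\langle S\rangle$. By the choice of $I$, this forces $F=0$. The system (3.1) thus has only the trivial solution, so
$$\binom K7\le8|S|\sum_{k\le4}\binom Kk .$$
This gives $K^3\le C|S|$. ∎

## 4. Sparse random sets

Call a set *scattered* if its points are at mutual distance at least 5. For $\beta>1$, let $J(\beta)$ be the least integer $J\ge1$ with $\beta^{2^{J-1}}\ge d$.

**Theorem 4.1.** *There is an absolute constant $\beta_0\ge2$ with the following property. Let $\beta\ge\beta_0$, and let $B\subseteq V$ be a random set such that*
$$\mathbb P(S\subseteq B)\le M^{-\beta|S|}\quad\text{for every scattered }S.$$
*Then, with probability at least $1-2/M$, there is a set $\overline B\supseteq B$ with $|\overline B|\le n^d/M$ such that every vertex outside $\overline B$ has at most $7J(\beta)$ neighbors in $\overline B$.*

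Give a nonempty set $S$ *level* 0 if $|S|<\beta$, and level $j\ge1$ if $\beta^{2^{j-1}}\le|S|<\beta^{2^j}$. Define *clusters* recursively. Singletons are clusters. If $S_1$ and $S_2$ are disjoint clusters of the same level, and $\langle S_1\rangle$ and $\langle S_2\rangle$ are within distance 2, then $S_1\cup S_2$ is a cluster.

This family of sets is deterministic and invariant under the automorphisms of the torus. Let $n^dt_s$ be the number of clusters of size $s$.

**Lemma 4.2.** *With $a=3(2C_0+7)\beta^{1/3}$, we have $t_s\le M^{a(s-s^{2/3})}$ for all $s\ge1$.*

*Proof.* We use induction, starting from $t_1=1$. By transitivity and Lemma 3.1, a given vertex lies in $\langle S\rangle$ for at most $t_sM^{C_0s^{1/3}}$ clusters $S$ of size $s$.

A cluster of size $s\ge2$ is formed from clusters $S_1,S_2$ of sizes $s_1\le s_2$ with $s_1+s_2=s$. As they have the same level, $s_2\le\beta s_1^2$. Put $y=\beta^{1/3}s_1^{2/3}$, so that $y\ge s_2^{1/3}\ge1$.

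To count such pairs, choose $S_1$, then a vertex of $\langle S_1\rangle$, then a vertex within distance 2 of it, and then a cluster $S_2$ whose closure contains that vertex. The contribution of $(s_1,s_2)$ to $t_s$ is at most
$$t_{s_1}t_{s_2}M^{(2C_0+3)y}.$$
By concavity, $s^{2/3}-s_2^{2/3}\le\frac23s_1s_2^{-1/3}\le\frac23s_1^{2/3}$. The induction hypothesis therefore gives
$$t_{s_1}t_{s_2}\le M^{a(s-s^{2/3})-as_1^{2/3}/3}=M^{a(s-s^{2/3})-(2C_0+7)y}.$$
Since $s\le2y^3\le M^{4y}$, each contribution is at most $M^{a(s-s^{2/3})}/s$. There are fewer than $s$ of them. ∎

*Proof of Theorem 4.1.* Choose $\beta_0$ so that $a+C_0+3\le\beta$ for all $\beta\ge\beta_0$.

Take a maximal scattered subset of $B$ and partition it into singletons. Whenever two parts have the same level and their closures are within distance 2, merge them. When no merge is possible, let $\overline B$ be the union of $\langle S\rangle$ over the final parts $S$. These parts are scattered clusters contained in $B$. By maximality, $B\subseteq\overline B$.

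By Lemmas 3.1 and 4.2,
$$\mathbb E|\overline B|\le n^d\sum_{s\ge1}M^{(a+C_0-\beta)s}\le2n^dM^{-3}.$$
Similarly, some part has size at least $d$ with probability at most $n^d\sum_{s\ge d}M^{-3s}\le1/M$. So with probability at least $1-2/M$, we have $|\overline B|\le n^d/M$ and all parts have level less than $J(\beta)$.

Let $v\notin\overline B$. At each level, $v$ has neighbors in the closure of at most one part, since two such parts would have merged. It has at most 7 neighbors in that closure. ∎

## 5. Upper bound on the critical threshold

We construct a proper subset of $V$ that contains $\omega_0$ and cannot grow. Put $K=\beta_0+1$ and
$$\Delta=\sqrt D+\varepsilon D,\qquad h=K\Big(\log\ell+\frac{\ell}{\sqrt D}\Big),\qquad \eta=we^{-h},$$
so that $hD/\ell=K\Delta$. Let
$$x=\Lambda(m,u_1+h),\qquad y=\Lambda(M-m,u_2+h),\qquad t=\max\{\Lambda(M,u_0+h),\,x+y\}.$$
Then
$$t\le\theta_*+C\Delta.\tag{5.1}$$
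Indeed, $\Lambda(M,u_0+h)\le\theta_{\rm pt}+8K\Delta$ by Lemma A.1(c). If $u_2\ge\ell/4$, the same lemma gives $x+y\le\theta_{\rm ln}+16K\Delta$. Otherwise parts (b), (c) and (e) give
$$x+y\le\mu+\delta(m,u_1+h)+\delta(M,u_0+h)\le\theta_{\rm pt}+C\Delta .$$

Define
$$A=\{v\notin\omega_0:X(v)>t\text{ or }\max_iX_i(v)>x\},$$
$$B=\{v\notin\omega_0\cup A:|\mathcal N(v)\cap A|\ge2\Delta\}.$$

**Lemma 5.1.** *For every $v$, we have $\mathbb P(v\in A)\le2M^{-1/2}$ and $\mathbb P(v\in B)\le M^{-\beta_0}$.*

*Proof.* By Lemma A.1(a), $\mathbb P(v\in A)\le e^{-u_0}+de^{-u_1}=2w/M\le2M^{-1/2}$.

For the second bound, let $g(z)=m\,\mathbb P(\mathrm{Bin}(M-m,p)>t-z)$ and
$$G=\sum_{i=1}^dg(X_i(v))\,\mathbf 1\{X_i(v)\le x\}.$$
The terms are independent. Since $t-x\ge y$, each is at most $me^{-u_2-h}\le\eta$. Also
$$\mathbb EG\le M\,\mathbb P(\mathrm{Bin}(M,p)>t)\le Me^{-u_0-h}=\eta.$$
Chernoff's bound gives $\mathbb P(G\ge K\ell\eta)\le(e/(K\ell))^{K\ell}\le M^{-K}$.

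Expose $v$, and suppose that $v\notin\omega_0\cup A$ and $G<K\ell\eta$. An initially closed neighbor $v'$ in direction $i$ has $X_i(v')\le x$. It lies in $A$ only if $X(v')>t$, or if $X_j(v')>x$ for some $j\ne i$. So the conditional mean of $|\mathcal N(v)\cap A|$ is at most
$$G+Md\,e^{-u_1-h}=G+\eta\le2K\ell\eta.$$
By Lemma A.2, the conditional probability that $v\in B$ is at most $(eK\ell\eta/\Delta)^\Delta$. As $w\le D\le\ell\Delta$ and $K\ge3$,
$$\frac{eK\ell\eta}{\Delta}\le eK\ell^{2-K}e^{-K\ell/\sqrt D}\le e^{-K\ell/\sqrt D}.$$
Since $\Delta\ge\sqrt D$, this conditional probability is at most $M^{-K}$. Altogether, $\mathbb P(v\in B)\le2M^{-K}\le M^{-\beta_0}$. ∎

*Proof of the upper bound in Theorem 2.1.* The event $v\in B$ depends only on the ball of radius 2 about $v$. These events are therefore independent over any scattered set, and Theorem 4.1 applies with $\beta=\beta_0$.

A vertex outside $\omega_0\cup A\cup\overline B$ has at most $t$ neighbors in $\omega_0$, fewer than $2\Delta$ in $A$, and at most $7J(\beta_0)$ in $\overline B$. Hence
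$$\omega_\infty\subseteq\omega_0\cup A\cup\overline B\qquad\text{whenever }\theta>t+2\Delta+7J(\beta_0).$$
With high probability $|A\cup\overline B|\le2M^{-1/4}n^d$, by Markov's inequality, and $|\omega_0|\le0.6\,n^d$, by Chebyshev's inequality. In view of (5.1), this proves the upper bound and the final assertion with $\log\log3d$ in place of $\kappa$.

Let $d_0$ be a large absolute constant. If $d\le d_0$ or $\log(2+\alpha)\le\sqrt{\log d}$, then $\log\log3d\le C\kappa$ and we are done. Otherwise, since $\ell\le(1+\log_2d)\log n$,
$$\beta:=\frac{\log(1/p)}{\ell}\ge\frac{\alpha}{1+\log_2d}\ge\sqrt{2+\alpha}\ge\beta_0 .$$
Now apply Theorem 4.1 with this $\beta$ to the set $\omega_0$ itself. With high probability $|\omega_\infty|\le n^d/M$ for all $\theta>7J(\beta)$, and $J(\beta)\le C\kappa$. ∎

## 6. Lower bound on the critical threshold

In this section, $\theta\le\theta_*-C_1(1+\varepsilon D)$ for a large absolute constant $C_1$. Call a probability *negligible* if it is at most $e^{-c\ell^2}$.

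**Lemma 6.1.** *For every $v$, the probability that $v\notin\omega_3$ is negligible.*

*Proof.* Put $W=\ell^2w$ and $h=3\log\ell$. By (2.1) and Lemma A.1(d), $\theta\le\mu+W/4$. For $N\le M$, Chernoff's bound shows that
$$\mathbb P\big(\mathrm{Bin}(N,p)\le Np-W/4\big)\text{ is negligible.}\tag{6.1}$$
So we may assume that $v\notin\omega_0$, and it suffices to find $W$ neighbors of $v$ in $\omega_2\setminus\omega_0$. By Lemma A.1(a), for $h\le u\le2\ell$,
$$\mathbb P\big(\mathrm{Bin}(N,p)\ge\lfloor\Lambda(N,u-h)\rfloor\big)\ge c\,\ell^{5/2}e^{-u}.\tag{6.2}$$

We reduce to two cases. If $u_2<\ell/4$, then Lemma A.1(b, e) gives $d\ge\ell^2$ and $\theta_{\rm ln}\le\theta_{\rm pt}+C(1+D/\ell)$. If $d<\ell^2$, then $u_2\ge u_0-2\log\ell\ge\ell/4$, and Lemma A.1(b, c) gives $\theta_{\rm pt}\le\theta_{\rm ln}+16\varepsilon D$. Hence, when $C_1$ is large, at least one of the following cases holds.

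*Case 1: $d\ge\ell^2$ and $\theta\le\theta_{\rm pt}-100(1+\varepsilon D)$.* Let $y=\lfloor\Lambda(M-m,u_0-h)\rfloor$. By Lemma A.1(b, c),
$$y+mp-2\sqrt{mp}\ge\theta_{\rm pt}-1-24\varepsilon D-D/d-2\sqrt{\mu/d}\ge\theta,$$
where we used $\sqrt{\mu/d}\le D/\ell$.

Call direction $i$ *good* if $mp-2\sqrt{mp}\le X_i(v)\le0.9m$. By the inequalities of Chebyshev and Markov, each direction is good with probability at least $1-\frac14-\frac59=\frac7{36}$, independently of the others. Except with negligible probability, at least $d/10$ directions are good. Then $v$ has at least $M/100$ initially closed neighbors in good directions.

Such a neighbor opens at time 1 if it has at least $y$ initially open neighbors in the other $d-1$ directions. After exposing $v$, this has probability at least $c\,\ell^{5/2}w/M$, by (6.2). The mean number of successes is at least $2W$. By Lemma A.2, there are at least $W$ of them, except with negligible probability.

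*Case 2: $u_2\ge\ell/4$ and $\theta\le\theta_{\rm ln}-100(1+\varepsilon D)$.* Here $m\ge wM^{1/4}\ge4W$. Let
$$x=\lfloor\Lambda(m,u_1-h)\rfloor,\qquad y=\lfloor\Lambda(M-m,u_2-h)\rfloor .$$
By Lemma A.1(c), $x+y\ge\theta$. We claim that, for every vertex $z$ and direction $j$,
$$\mathbb P\big(X_j(z)\ge x,\ z\notin\omega_2\big)\text{ is negligible.}\tag{6.3}$$

Condition on the line $L$ through $z$ in direction $j$, with $z$ initially closed and $X_j(z)\ge x$. If $X_j(z)\ge3m/4$, then $L$ already has at least $mp+W$ open points. Otherwise $L$ has at least $m/4$ other closed points, whose neighborhoods off $L$ are disjoint. By (6.2), each has at least $y$ initially open neighbors off $L$ with probability at least $c\,\ell^{5/2}w/m$. Except with negligible probability, at least $W$ of them do, and these open at time 1.

In either situation, $L$ has at least $mp-1+W$ open points at time 1. Applying (6.1) to the neighbors of $z$ off $L$ proves (6.3).

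Now expose $v$. Except with negligible probability, it has at least $M/4$ initially closed neighbors. For such a neighbor $z$, in direction $i$, the conditional probability that $X_j(z)\ge x$ for some $j\ne i$ is at least
$$\tfrac12\min\Big\{1,\ (d-1)\,c\,\ell^{5/2}\frac{w}{dM}\Big\}\ge\frac{c'\ell^{5/2}w}{M}.$$
By Lemma A.2, at least $W$ of these neighbors have this property, except with negligible probability. A union bound in (6.3), over at most $M^2$ pairs $(z,j)$, shows that they all lie in $\omega_2$, again except with negligible probability. ∎

*Proof of the lower bound in Theorem 2.1.* By Lemma 6.1, $\mathbb P(v\notin\omega_3)\le M^{-100}$. If $d<96$, a union bound finishes the proof. For $d\ge96$ we count vertices on a sphere, as in [5].

Suppose that $U=V\setminus\omega_\infty$ contains a vertex $v$. Since $\theta\le2M/3$, every vertex of $U$ has at least $M/3$ neighbors in $U$. Consider a vertex at distance $j\le7$ from $v$. All but $jm\le M/12$ of its neighbors are at distance $j+1$ from $v$, and each of those has exactly $j+1$ neighbors at distance $j$. Inductively, $U$ contains at least $(M/4)^8/8!$ vertices at distance 8 from $v$.

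Among these we can greedily choose $N=\lceil cM^2\rceil$ vertices at mutual distance at least 7. For any fixed such choice, the events $z\notin\omega_3$ depend on disjoint balls and so are independent. The sphere has at most $M^8$ vertices. Therefore
$$\mathbb P(U\ne\emptyset)\le n^d\big(M^8M^{-100}\big)^N\le M^{d-92N}\le1/M.\qquad∎$$

## 7. Spanning in high dimensions

Here we prove Theorem 2.2 by growing a subtorus one coordinate at a time. The doubly exponential form of the answer is the one predicted for the hypercube by Balogh, Bollobás and Morris [6]. The recursion is in the spirit of the dimension reduction of [12].

*Proof of Theorem 2.2.* Let $\sigma_r(j)$ be the spanning probability on $[n]^j$ at threshold $r$. Thus $\sigma_0(j)=1$, and $\sigma_r(0)=p$ for $r\ge1$.

Split $[n]^{j+1}$ into $n$ parallel copies of $[n]^j$, and let $r\ge1$. Suppose that some copy is spanned by its own open vertices at threshold $r$, and that each of the first $\min\{r,n\}$ copies is spanned by its own open vertices at threshold $r-1$. Then all these copies open, and so does everything else. By Harris's inequality,
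$$\sigma_r(j+1)\ge\sigma_{r-1}(j)^r\big(1-(1-\sigma_r(j))^n\big).$$
Put $z_r(j)=1/\sigma_r(j)-1$. Using $(1-s)^{n-1}\le1/(1+(n-1)s)$, we obtain
$$1+z_r(j+1)\le(1+z_{r-1}(j))^r\big(1+z_r(j)/n\big).\tag{7.1}$$

Let $k_0=\lceil\alpha\rceil+20$ and $k_r=7rk_{r-1}^2$. We show by induction on $r$ that
$$z_r(j)\le n^{(k_r-j)/2}\qquad\text{for all }j\ge0.\tag{7.2}$$
This is trivial for $r=0$. Let $r\ge1$ and write $k=k_{r-1}$, so that $k\ge\max\{\alpha,20,r\}$.

The induction hypothesis gives $1+z_{r-1}(j)\le n^k$ for all $j$. So for $j\le2k$, iterating (7.1) gives $1+z_r(j)\le n^{\alpha+rkj}\le n^{3rk^2}$. This implies (7.2) for these $j$.

For $j\ge2k$, put $y=n^{(k-j)/2}$. Then $ry\le k2^{-k/2}\le1/10$, and so $(1+y)^r\le1+2ry\le1.2$. If (7.2) holds at $j$, then (7.1) gives
$$z_r(j+1)\le2ry+\frac{1.2\,z_r(j)}n\le n^{(k_r-j-1)/2}\Big(2rn^{(k+1-k_r)/2}+\frac{1.2}{\sqrt n}\Big).$$
The last factor is less than 1. This proves (7.2).

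Finally, $\log k_r\le2^r\big(\log k_0+\sum_{i\ge1}2^{-i}\log7i\big)$, so $2k_\theta\le(C(2+\alpha))^{2^\theta}$. If $d\ge2k_\theta$, then $1-\sigma_\theta(d)\le z_\theta(d)\le n^{-d/4}\le M^{-1/4}$.

Taking the largest admissible $\theta$ gives the bound on $T$. If no $\theta\ge0$ is admissible, then $\kappa\le C$ and the bound is trivial. ∎

## 8. Critical probabilities

*Proof of Theorem 2.4.* In each part we evaluate $\theta_*$ at two densities, one on each side of the claimed $p_{\rm c}$, and apply Theorem 2.1.

(i) Let $Q=\sqrt{\theta(1-\theta/M)\log(M^2/\theta)}$ and $\gamma_d=(1+\sqrt{d-1})/\sqrt d$. Take $\mu=\theta-(\gamma_d\pm b)Q$, with $b>0$ small and fixed. Then $\mu\sim\theta$ and $p\le1/2$. By Lemma A.1(d),
$$\theta_{\rm pt}-\mu=(1+o(1))Q,\qquad \theta_{\rm ln}-\mu=\Big(\sqrt{\frac{u_1}{du_0}}+\sqrt{\frac{(d-1)u_2}{du_0}}+o(1)\Big)Q .$$
By passing to subsequences, we may assume that $d$ is fixed or that $d\to\infty$. In the first case $u_1\sim u_2\sim u_0$, so the bracket tends to $\gamma_d>1$. In the second case the bracket is at most $1+o(1)$, and $\gamma_d\to1$.

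Thus $\theta_*-\mu=(\gamma_d+o(1))Q$ in both cases. The errors in Theorem 2.1 are $o(Q)$. So the spanning probability tends to 0 at the smaller density and to 1 at the larger.

(ii) Note that $\ell/\theta\le\lambda\le2\ell/\theta$, so $\lambda\to\infty$. Take $\mu=\theta e^{-\lambda'}$ with $\lambda'=(1\pm b)\lambda$. Then $\log w=o(\ell)$.

For $N\in\{m,M-m,M\}$ and $u\le2\ell$, the bounds on $H$ in Lemma A.1(d) give
$$\Lambda(N,u)=\frac{u}{\log(\theta/(Np))}+o(\theta).$$
The constraint $\Lambda(N,u)\le N$ can matter only when $N=m=O(\theta)$. In that case $\log d\sim\ell$, and both sides are $o(\theta)$.

Put $a_1=\ell/(\lambda'+\log d)$ and $a_2=(\log d)/\lambda'$. Then
$$\theta_{\rm pt}=\ell/\lambda'+o(\theta),\qquad\theta_{\rm ln}=\ell/\lambda'+a_1-a_2+o(\theta).$$
Since $a_1a_2\le\ell/\lambda'=O(\theta)$, we have $\min\{a_1,a_2\}=o(\theta)$. Hence $\theta_*=\ell/\lambda'+a_1+o(\theta)$.

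For the two choices of $\lambda'$, this lies on opposite sides of $\theta$, at distance at least $cb\theta$. The errors in Theorem 2.1 are $o(\theta)$, and the claim follows.

(iii) Take $p=n^{-1-a}$ with $0<a\le1$ fixed, and let $n\to\infty$. By Lemma A.1(d), $\Lambda(N,u)\to1/a$ whenever $N\asymp n$ and $u\sim\log n$. So $\theta_*\to2/a$, $D\to1+1/a$ and $\varepsilon D\to0$. With high probability,
$$2/a-C\le T\le2/a+C\big(a^{-1/2}+\log\log3d\big).$$
For a large constant $C'$, spanning is therefore likely when $2/a=\theta+C'$, and unlikely when $2/a=\theta-C'(\sqrt\theta+\log\log3d)$. The hypothesis on $\theta$ makes the latter value at least $\theta/2$, and the estimate follows. The last assertion is Theorem 2.2 with $\alpha=2$. ∎

## 9. Further questions and conjectures

Our proof spends seven units of threshold each time the size of a cluster is squared, while the construction in Section 7 needs only one. We expect the construction to be closer to the truth.

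**Question 9.1.** Is $T\sim\kappa/\log2$ whenever $D/\kappa\to0$?

In fixed dimension, the correction of order $\sqrt D$ at bounded thresholds comes from rare planes. At large thresholds, open lines may instead destabilize the whole torus at once.

**Question 9.2.** For fixed $d\ge3$ and $\theta\to\infty$, what is the next term in $T-\theta_*$, and where does it change its nature?

Theorem 2.4(ii) gives only the logarithm of $p_{\rm c}$ when the threshold grows slowly.

**Question 9.3.** For fixed $d$, what is $p_{\rm c}$ up to a factor $1+o(1)$ when $\theta\to\infty$ arbitrarily slowly?

## Appendix: Binomial estimates

**Lemma A.1.** *Let $1\le N\le M$ and $u\ge0$.*

(a) *We have*
$$\mathbb P(\mathrm{Bin}(N,p)>\Lambda(N,u))\le e^{-u},\qquad\mathbb P(\mathrm{Bin}(N,p)\ge\lfloor\Lambda(N,u)\rfloor)\ge\frac{ce^{-u}}{\sqrt{1+u}}.$$

(b) *The function $\delta(N,u)$ is nondecreasing in both variables and concave in $u$, with $\delta(N,0)=0$. Moreover,*
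$$\delta(M-m,u)\ge(1-1/d)\,\delta(M,u),\qquad\delta(M,u)\le\delta(m,u)+\delta(M-m,u).$$

(c) *If $u'\ge u\ge\ell/8$, then $\delta(N,u')-\delta(N,u)\le8(u'-u)D/\ell$.*

(d) *We have $|\delta(N,u)-\sqrt{2Np(1-p)u}|\le2u$ and $\max\{w,\frac12\sqrt{\mu\ell}\}\le D\le3\ell w$. For $Np\le x\le N$,*
$$x\log\frac{x}{eNp}\le NH(x/N)\le x\log\frac{x}{Np}.$$

(e) *If $u_2<\ell/4$, then $d\ge M^{1/4}$ and $\delta(m,u_1)\le17+D/\ell$.*

*Proof.* (a) The first bound is Chernoff's. For the second, Zubkov and Serov [20] proved that, for integers $1\le k<N$,
$$\mathbb P(\mathrm{Bin}(N,p)\ge k)\ge1-\Phi\Big(\operatorname{sgn}(k-Np)\sqrt{2NH(k/N)}\Big),$$
where $\Phi$ is the standard normal distribution function. For $k=\lfloor\Lambda(N,u)\rfloor$, the right side is at least $1-\Phi(\sqrt{2u})\ge ce^{-u}/\sqrt{1+u}$. The case $k=0$ is trivial. If $k=N$, the probability is $e^{-NH(1)}\ge e^{-u}$.

(b) We have $\delta(N,u)=Nf(u/N)$, where $f$ is the inverse of the convex increasing function $z\mapsto H(p+z)$, extended by the constant $1-p$. So $f$ is concave and nondecreasing, with $f(0)=0$. It follows that $Nf(u/N)$ is nondecreasing in $N$ and $f(u/N)$ is nonincreasing in $N$. All the claims follow.

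(c) By (b), the slope of $\delta(N,\cdot)$ beyond $\ell/8$ is at most $8\,\delta(N,\ell/8)/\ell\le8D/\ell$.

(d) The upper bound on $\delta$ is Bernstein's inequality for the rate function. For the lower bound, let $z_0=\sqrt{2p(1-p)u/N}$. From $H''(q)=1/(q(1-q))$ we get
$$H(p+z)\le\frac{(1+4z)z^2}{2p(1-p)}\qquad\text{for }0\le z\le1/4.$$
If $z_0\le1/4$, taking $z=z_0(1-4z_0)$ gives $\delta(N,u)\ge N(z_0-4z_0^2)\ge Nz_0-2u$. If $z_0>1/4$, then $Nz_0-2u<0$.

The upper bound on $D$ now follows. The lower bound on $D$ comes from $H(p+z)\le z^2/(p(1-p))$, which gives $\delta(M,\ell)\ge\frac12\sqrt{\mu\ell}$. The bounds on $H$ hold because $(N-x)\log\frac{N-x}{N-Np}$ lies between $-x$ and $0$.

(e) We have $m<wM^{1/4}\le M^{3/4}$, so $d\ge M^{1/4}$ and $mp\le\mu M^{-1/4}$. Recall that $u_1\le2\ell$. If $\mu\ge M^{1/8}$, then $D\ge M^{1/16}$, and (d) gives
$$\delta(m,2\ell)\le4DM^{-1/8}+4\ell\le D/\ell.$$
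Otherwise $mp\le M^{-1/8}$, and the lower bound on $H$ in (d) gives $\Lambda(m,2\ell)\le17$. ∎

The next bound is due to Gavinsky, Lovett, Saks and Srinivasan [11]. It is used in the same way in [16].

**Lemma A.2.** *Let $Z$ be a sum of indicators that are functions of independent random variables, with each variable affecting at most two indicators. If $\nu\ge\mathbb EZ$ and $z>0$, then*
$$\mathbb P(Z\ge z)\le(e\nu/z)^{z/2},\qquad\mathbb P(Z\le\mathbb EZ/2)\le e^{-\mathbb EZ/16}.$$

*Proof.* Finner's inequality [10] states that $\mathbb E\prod_if_i\le\prod_i(\mathbb Ef_i^2)^{1/2}$ for nonnegative functions with this overlap. Hence $\mathbb Ee^{\lambda Z}\le\exp\big(\frac12(e^{2\lambda}-1)\mathbb EZ\big)$ for all real $\lambda$. So $Z/2$ obeys the Chernoff bounds of a Poisson variable with mean $\mathbb EZ/2$. ∎
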